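\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Wc}{W_{\mathrm{copy}}}

\title{Positional Determinacy with Colored Vertices\\ over Arbitrary Sets of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berthon and Le Roux proved a $1$-to-$2$-player lift for vertex-colored games with a prefix-independent objective and finitely many colors. They left the case of infinitely many colors open. We settle it, and we also remove prefix-independence.
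\begin{itemize}
\item For every objective over every set of colors, the lift holds on the arenas where each play sees some color infinitely often. The positional objectives are described there by a parity condition.
\item Over every infinite set of colors, the lift fails on general arenas.
\item On general arenas, Eve has positional strategies for a Borel objective if and only if one fixed graph of out-degree one has a Borel ranking that passes a one-player test.
\end{itemize}
No parity condition can replace these rankings, since positionally determined objectives occur arbitrarily high in the Borel hierarchy. The third result also holds with colored edges. Its proof gives Kopczy\'nski's conjecture on countable unions for all Borel objectives, and the Neutral Letter Conjecture for prefix-independent objectives.
\end{abstract}

\section{Introduction}

\textbf{Context: }Two players, Eve and Adam, move a token forever in a colored graph. Eve wins if the sequence of colors belongs to an objective $W\subseteq\Gamma^\omega$. A strategy is positional if it looks at the current vertex only. A $1$-to-$2$-player lift deduces that such strategies suffice in all games from a property of games where a single player moves.

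With colors on edges, the prefix-independent objectives that are positional for both players are the parity objectives \cite{CN06}, and one-player games suffice to recognize them \cite{Kop08}. Casares and Ohlmann removed prefix-independence from these results \cite{CO26}. With colors on vertices there are more positional objectives. For finite $\Gamma$ and prefix-independent $W$, Berthon and Le Roux \cite{BL26} identified them as the parity objectives on pairs of consecutive colors, and obtained a lift. They asked how to dispense with finiteness. One motivation is the min-parity objective over $\N$, which is positionally determined with colored vertices but not with colored edges \cite{GW06}.

The following example shows that their statement must change when $\Gamma$ is infinite.

\begin{example}\label{ex:copy}
Let $\Gamma\supseteq\N$, and let $\Wc$ consist of the words with a suffix of the form
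\[
\prod_{n\ge N}\,(6n)\,(6n+1+i_n)\,(6n+3)\,(6n+4+i_n),\qquad i_n\in\{0,1\}.
\]
Consider the arena on $\N$ where each vertex is its own color. From $6n$, Adam moves to $6n+1$ or $6n+2$, and both lead to $6n+3$. From there Eve moves to $6n+4$ or $6n+5$, and both lead to $6n+6$. Eve wins by copying Adam's last choice. If she plays positionally, Adam makes the opposite choice in every round and wins. Yet $\Wc$ is positionally determined on all vertex-colored one-player arenas (Proposition~\ref{prop:fail}).
\end{example}

\textbf{Contribution: }Let $\Gamma$ be any set of colors. Call a word \emph{recurrent} if some color occurs in it infinitely often, and an arena recurrent if all its traces are. Over a finite $\Gamma$, every arena is recurrent.
\begin{enumerate}
\item \emph{Recurrent arenas} (Theorem~\ref{thm:rec}). For every $W\subseteq\Gamma^\omega$, the following are equivalent:
\begin{enumerate}
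\item $W$ is positionally determined on recurrent vertex-colored one-player arenas.
\item $W$ is positionally determined on recurrent vertex-colored two-player arenas.
\item $W$ is a parity objective on residuals.
\end{enumerate}
For prefix-independent $W$, the hub-cycle arenas of \cite{BL26} suffice in (a), and (c) becomes a min-parity condition on pairs of colors. Taking $\Gamma$ finite gives the theorem of \cite{BL26}.
\item \emph{Sharpness} (Proposition~\ref{prop:fail}). The lift holds on all vertex-colored arenas if and only if $\Gamma$ is finite.
\item \emph{All arenas} (Theorem~\ref{thm:rank}). We characterize positionality for each player separately. For Borel $W$, the criterion involves words only. Think of a lone player who holds an infinite word as a forecast of the play, and who may at each step exchange it for a forecast of no larger rank. Eve has positional strategies in all two-player games exactly when, for some Borel notion of rank, such exchanges never turn a winning forecast into a losing play.
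\end{enumerate}
For objectives that are not prefix-independent, positionality is understood in the uniform sense, as in \cite{Ohl23,CO26}.

\textbf{Outline. }Sections~\ref{sec:def} and~\ref{sec:known} contain the definitions and the results that we quote. Section~\ref{sec:rec} treats recurrent arenas, and Section~\ref{sec:rank} treats all arenas. Section~\ref{sec:remarks} gives consequences and counterexamples. Section~\ref{sec:rel} discusses earlier work, and Section~\ref{sec:conc} concludes.

\section{Definitions}\label{sec:def}

We work in ZFC. The set $\Gamma$ is non-empty and of any cardinality. We give it the discrete topology, and $\Gamma^\omega$ the product topology, which is metrizable. An objective $W\subseteq\Gamma^\omega$ has complement $\overline W$. It is \emph{prefix-independent} if $ax\in W\iff x\in W$ for all $a\in\Gamma$ and $x\in\Gamma^\omega$.

\begin{definition}[Arenas]
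An \textbf{arena} is a set $V$ of vertices, each owned by Eve or by Adam, with a set $E\subseteq V\times\Gamma\times V$ of edges such that some edge leaves each vertex. The class of all arenas is $\A_e$. An arena is \textbf{vertex-colored} if the edges leaving a vertex all have the same color, called the color of that vertex. These arenas form the class $\A_v$. In a \textbf{one-player} arena, all vertices have the same owner. A \textbf{hub-cycle} arena is a strongly connected one-player arena with at most one vertex of out-degree above one.
\end{definition}

A \emph{play} is an infinite path, and its \emph{trace} is its sequence of colors. Eve wins the play if the trace is in $W$, and Adam wins it otherwise. A \emph{strategy} of a player chooses an outgoing edge after each finite path that ends at a vertex of this player. It is \emph{positional} if the choice depends only on that vertex. It \emph{wins from} $v$ if its player wins all plays from $v$ that follow it.

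\begin{definition}[Positionality]
An objective is \textbf{Eve-positional} on a class of arenas if, in each of them, a single positional strategy of Eve wins from all vertices from which she has a winning strategy. It is \textbf{positionally determined} on the class if the same also holds for Adam and, in each arena, one of the players wins from each vertex.
\end{definition}

For prefix-independent objectives, it makes no difference if the positional strategy may depend on the initial vertex \cite[Lemma~5]{CN06}. Our definition then agrees with that of \cite{BL26}.

Hub-cycle arenas are recurrent. Indeed, by strong connectivity every play returns infinitely often to the branching vertex, or else the arena is a single cycle.

\section{Existing results}\label{sec:known}

The theorem that we extend is the following. Our proofs do not rely on it.

\begin{theorem}[Berthon and Le Roux \cite{BL26}]\label{thm:BL}
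Let $\Gamma$ be finite and $W$ prefix-independent. Then $W$ is positionally determined on vertex-colored hub-cycle arenas iff it is positionally determined on $\A_v$, iff for some $p:\Gamma^2\to\N$ we have $W=\{x\mid\limsup_i p(x_i,x_{i+1})\text{ is even}\}$.
\end{theorem}

The main proofs use two published results.

\begin{theorem}[Gr\"adel and Walukiewicz \cite{GW06}]\label{thm:GW}
The objective $\{x\in\N^\omega\mid\liminf_i x_i\text{ is even or infinite}\}$ is positionally determined on $\A_v$.
\end{theorem}

\begin{theorem}[Martin \cite{Mar75}; see {\cite[Theorem~20.5]{Kec95}}]\label{thm:Martin}
A two-player game of perfect information and length $\omega$, with an arbitrary set of moves and a Borel winning set, is determined.
\end{theorem}

Thus a Borel $W$ is positionally determined on $\A_v$ iff both $W$ and $\overline W$ are Eve-positional on $\A_v$.

\section{Vertex-colored games: parity on recurrent words}\label{sec:rec}

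Fix any $W\subseteq\Gamma^\omega$. Let $\Rec_a$ be the set of recurrent words that start with $a$. For $z\in\Gamma^*$ and $a\in\Gamma$, the pair
\[
[z,a]=\bigl(a,\ \{x\in\Rec_a\mid zx\in W\}\bigr)
\]
is a \emph{state} of color $a$. We write $R(q)$ for the second component of a state $q$, and we order the states of one color by inclusion of these sets. For $q$ of color $a$ and $b\in\Gamma$, put
\[
q\cdot b=\bigl(b,\ \{x\in\Rec_b\mid ax\in R(q)\}\bigr).
\]
Then $[z,a]\cdot b=[za,b]$, and $q\mapsto q\cdot b$ is monotone. The \emph{residual graph} $H$ has the states as vertices and the pairs $(q,q\cdot b)$ as edges.

The \emph{run} from $q$ of a word $x$ starting with $a$ is given by $q_0=q$ and $q_{i+1}=q_i\cdot x_{i+1}$. If $x$ is recurrent, then for all $i$,
\begin{equation}\label{eq:shift}
x\in R(q_0)\iff x_ix_{i+1}\cdots\in R(q_i).
\end{equation}
For $u\in a\Gamma^*$, let $q[u]$ be the last state of the run of $ua$ from $q$. So $R(q[u])=\{x\in\Rec_a\mid ux\in R(q)\}$.

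\begin{definition}\label{def:par}
The objective $W$ is a \textbf{parity objective on residuals} if the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item The states of each color form a finite chain.
\item For every state $q$ of color $a$ and every $u\in a\Gamma^*$: if $q<q[u]$ then $u^\omega\in R(q)$, and if $q[u]<q$ then $u^\omega\notin R(q)$.
\item There is a map $p$ from the edges of $H$ to $\N$, bounded on the edges leaving any one state, with the following property. If $q$ has color $a$ and $x\in\Rec_a$ has run $(q_i)$ from $q$, then $x\in R(q)$ iff $\liminf_i p(q_i,q_{i+1})$ is even.
\end{enumerate}
\end{definition}

By (P1), the run of a recurrent word visits some state infinitely often, so the $\liminf$ in (P3) is finite. The definition is invariant under complementing $W$: reverse the chains and add $1$ to $p$.

\begin{theorem}\label{thm:rec}
For every set $\Gamma$ and every $W\subseteq\Gamma^\omega$, the following are equivalent.
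\begin{enumerate}[label=(\alph*)]
\item $W$ is positionally determined on recurrent vertex-colored one-player arenas.
\item $W$ is positionally determined on all recurrent vertex-colored arenas.
\item $W$ is a parity objective on residuals.
\end{enumerate}
If $W$ is prefix-independent, they are also equivalent to each of the following.
\begin{enumerate}[label=(\alph*),start=4]
\item $W$ is positionally determined on vertex-colored hub-cycle arenas.
\item There is $p:\Gamma^2\to\N$, with $p(a,\cdot)$ bounded for each $a$, such that a recurrent word $x$ is in $W$ iff $\liminf_i p(x_i,x_{i+1})$ is even.
\end{enumerate}
\end{theorem}

For finite $\Gamma$, replacing $p$ by $2N-p$ with $N$ large turns (e) into the last condition of Theorem~\ref{thm:BL}. The objective of Theorem~\ref{thm:GW} satisfies (e) with $p(a,b)=a$, and $\Wc$ satisfies it with $p\equiv1$.

Say that $W$ \emph{mixes} if the following holds for every state $q$ of color $a$ and all $u_0,u_1,\ldots\in a\Gamma^*$. If all the $u_n^\omega$ are in $R(q)$, then so is $u_0u_1\cdots$, and if none of them is, then neither is $u_0u_1\cdots$.

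\begin{lemma}\label{lem:tests}
Condition (a) implies (P1), (P2) and that $W$ mixes. If $W$ is prefix-independent, then (d) implies that $W$ mixes.
\end{lemma}

\begin{proof}
We build one-player arenas around a hub of color $a$ from three kinds of paths, which share only the hub.
\begin{itemize}
\item An \emph{entry} $z\in\Gamma^*$ is a path that spells $z$ and leads to the hub.
\item A \emph{petal} $u\in a\Gamma^*$ is a cycle from the hub that spells $u$.
\item An \emph{exit} $x\in\Rec_a$ is an infinite path from the hub that spells $x$.
\end{itemize}
These arenas are recurrent. A positional strategy selects one petal or one exit, the same for all entries.

\emph{(P1).} Suppose that $[z,a]$ and $[z',a]$ are incomparable. Give Eve the entries $z,z'$ and two exits, one from each difference of the two sets. She wins from both entries, but no single exit serves both. So the states of color $a$ form a chain.

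Suppose that the sets $R_n=R([z_n,a])$ strictly decrease. Give Eve the entries $z_n$ and exits $x^n\in R_n\setminus R_{n+1}$. She wins from every entry, but the exit $x^n$ loses from $z_{n+1}$. Strictly increasing sequences are excluded in the same way, with Adam as the owner. So the chain is finite.

\emph{(P2).} Let $q=[z,a]<q[u]$ and $x\in R(q[u])\setminus R(q)$. Give Eve the entry $z$, the petal $u$ and the exit $x$. She wins with $zux$, and $zx$ loses. Hence $zu^\omega\in W$. The other half follows with Adam as the owner.

\emph{Mixing.} Let $q=[z,a]$, and take the entry $z$ and the petals $u_n$. If all $zu_n^\omega$ are in $W$, give the arena to Adam. He has no positional winning strategy from the entry, hence no winning strategy, so $zu_0u_1\cdots\in W$. The other half is symmetric. If $W$ is prefix-independent, we can take $z$ empty, and the arena is then a hub-cycle arena.
\end{proof}

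The next lemma constructs the priorities. The sets $D_n$ in its proof play the role of the levels of a Zielonka tree \cite{Zie98}. The regrouping argument (N) comes from \cite{CN06}.

\begin{lemma}\label{lem:prio}
If $W$ mixes and satisfies (P1), then it satisfies (P3).
\end{lemma}

\begin{proof}
An infinite path of $H$ from $q$ is the run of the word that its states spell. If this word is recurrent, give the path \emph{status} $0$ when the word is in $R(q)$, and status $1$ otherwise. Statuses are read modulo $2$. By \eqref{eq:shift}, deleting a finite prefix preserves the status.

A \emph{loop} is a non-empty closed walk $\ell$ of $H$. Its status is that of $\ell^\omega$, and is invariant under rotation. Since $W$ mixes, a finite or infinite product of loops at $q$ that have a common status has that status. This gives:
\begin{itemize}
\item[(N)] There are no loops $\ell_1,\ell_2,\ldots$ at one state such that $\ell_n\ell_{n+1}$ has status $n$ for all $n\ge1$.
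\end{itemize}
Indeed, $(\ell_1\ell_2)(\ell_3\ell_4)\cdots$ would have status $1$, and its suffix $(\ell_2\ell_3)(\ell_4\ell_5)\cdots$ would have status $0$.

Let $D_0$ be the set of all edges of $H$. Let $D_{n+1}$ be the set of edges that lie on some loop within $D_n$ of status $n+1$. Then $D_{n+1}\subseteq D_n$, and we have three facts.
\begin{enumerate}[label=(\roman*)]
\item A loop within $D_n$ but not within $D_{n+1}$ has status $n$.
\item For $n\ge1$, every edge of $D_n$ lies on a loop within $D_n$ of status $n$.
\item For $n\ge1$ and every loop $\ell$ at $q$ within $D_n$, there is a loop $\ell'$ at $q$ within $D_n$ such that $\ell\ell'$ has status $n$.
\end{enumerate}
The first two are immediate from the definition. For (iii), write $\ell=e_1\cdots e_k$. By (ii), choose walks $r_i$ within $D_n$, possibly empty, such that $e_ir_i$ is a loop of status $n$. Put $c_k=e_kr_k$, and $c_i=e_ic_{i+1}r_i$ for $i<k$. If $c_{i+1}$ has status $n$, then so does its product with the loop $r_ie_i$, and $c_i$ is a rotation of this product. So $c_1=\ell\,r_k\cdots r_1$ has status $n$. Take $\ell'=r_k\cdots r_1c_1$, so that $\ell\ell'=c_1c_1$.

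Fix a state $q$, and let $L_n$ be the set of loops at $q$ within $D_n$. We claim that $L_n$ is empty for some $n\geq 1$. Suppose not.
\begin{itemize}
\item Assume $L_n=L_{n+1}$ for some $n\ge1$. By (iii) for $n$ and for $n+1$, each $\ell\in L_n$ can be followed by some $\ell'\in L_n$ so that $\ell\ell'$ has whichever status we want. Iterating contradicts (N).
\item Otherwise, pick $\ell_n\in L_n\setminus L_{n+1}$ for each $n\ge1$. By (i), $\ell_n\ell_{n+1}$ has status $n$, which again contradicts (N).
\end{itemize}
This proves the claim. For such an $n$, no edge leaving $q$ is in $D_n$, by (ii). Hence $p(e)=\max\{n\mid e\in D_n\}$ is well defined, and is bounded on the edges leaving each state.

Finally, consider the run of a recurrent word. By (P1), it visits some state infinitely often. Let $n$ be the $\liminf$ of its priorities. A suffix of the run is a product of loops at that state, each of which lies within $D_n$ and contains an edge of priority $n$. By (i) these loops have status $n$, so the run has status $n$.
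\end{proof}

\begin{lemma}\label{lem:suff}
A parity objective on residuals is positionally determined on recurrent vertex-colored arenas.
\end{lemma}

\begin{proof}
Let $A$ be such an arena, and let $d(q)\in\N$ bound $p$ on the edges leaving $q$. We form a product game for the objective of Theorem~\ref{thm:GW}. It has a vertex $(v,q)$ whenever $v$ and $q$ have the same color, with the owner of $v$ and with priority $d(q)$. For each edge from $v$ to a vertex $v'$ of color $b$, one can move from $(v,q)$ to $(v',q\cdot b)$ through an intermediate vertex of priority $p(q,q\cdot b)$.

As $d(q)\ge p(q,q\cdot b)$, the priorities $d(q)$ do not affect the $\liminf$. All traces of $A$ are recurrent. So by (P3), Eve wins a play from $(v,q)$ iff the corresponding trace of $A$ is in $R(q)$. Taking $q=[\varepsilon,a]$, where $a$ is the color of $v$, shows that the game on $A$ is determined. By symmetry, it remains to build a positional strategy for Eve.

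Let $\tau$ be a positional strategy that wins from her whole winning region in the product. Plays that follow $\tau$ stay in this region. If some $(v,q)$ is winning, let $m(v)$ be the least such $q$, which exists by (P1). Let Eve move at $v$ as $\tau$ does at $(v,m(v))$.

Consider a resulting play $v_0v_1\cdots$ from a winning vertex. Let $w$ be its trace, and $(q_n)$ the run of $w$ from $[\varepsilon,w_0]$. By induction, $m_n=m(v_n)$ is defined and
\[
m_{n+1}\le m_n\cdot w_{n+1},\qquad m_n\le q_n .
\]
Call $n+1$ a \emph{drop} if the first inequality is strict. If there is no drop after time $N$, then $(v_n,m_n)_{n\ge N}$ follows $\tau$. So $w_Nw_{N+1}\cdots\in R(m_N)\subseteq R(q_N)$, and $w\in W$ by \eqref{eq:shift}.

Assume now that there are infinitely many drops. By recurrence and (P1), the pair $(m_n,q_n)$ takes some value infinitely often. We can therefore cut a suffix of the play into blocks $[i,j]$ such that $(m_i,q_i)=(m_j,q_j)$ and some $k$ with $i<k\le j$ is a drop.

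For such a block, put $u=w_i\cdots w_{k-1}$ and $u'=w_k\cdots w_{j-1}$. By monotonicity, reading $w_{k+1},\dots,w_j$ from $m_k$ leads to a state at least $m_j=m_i$. Reading $w_{i+1},\dots,w_k$ next leads to a state at least $m_{k-1}\cdot w_k>m_k$. Thus $m_k<m_k[u'u]$, and (P2) gives $(u'u)^\omega\in R(m_k)\subseteq R(q_k)$. By \eqref{eq:shift}, $(uu')^\omega\in R(q_i)$. By (P3), the least priority on the loop $q_i\cdots q_j$ is even.

This holds for every block. The $\liminf$ of the priorities along $(q_n)$ is finite, so it is the least priority of some block. Hence it is even, and $w\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Lemmas~\ref{lem:tests} and~\ref{lem:prio} give (a)$\Rightarrow$(c), Lemma~\ref{lem:suff} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is trivial.

If $W$ is prefix-independent, there is exactly one state of each color. Then (P1) and (P2) hold trivially, $H$ is the complete graph on $\Gamma$, and (c) is the same as (e). Clearly (a) implies (d), and Lemmas~\ref{lem:tests} and~\ref{lem:prio} give (d)$\Rightarrow$(c).
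\end{proof}

\section{Vertex-colored games: rankings on all words}\label{sec:rank}

We now allow all arenas. The proofs work equally for colored edges, so let $\A$ be either $\A_v$ or $\A_e$. If $\A=\A_v$, two vertices, or two edges, are \emph{compatible} when they have the same color. If $\A=\A_e$, any two are compatible.

\begin{definition}[Safe rankings]
Let $G\in\A$; the owners of its vertices play no role here. A vertex is \textbf{secure} if all traces from it are in $W$. A \textbf{ranking} is a map $\rho$ from the vertices to a well-ordered set. A \textbf{revised play} from $v_0$ is a sequence of edges $(u_n,a_n,v_{n+1})_{n\in\N}$ such that, for all $n$,
\[
u_n\text{ is compatible with }v_n\quad\text{and}\quad\rho(u_n)\le\rho(v_n).
\]
Its trace is $a_0a_1\cdots$. The ranking is \textbf{safe} for $W$ if every revised play from a secure vertex has its trace in $W$.
\end{definition}

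Safety is a property of a one-player game. Give each vertex the outgoing edges of all compatible vertices of no larger rank, and let Adam own everything. Safety says that he loses from the secure vertices of $G$.

\begin{definition}[Pointed words]
The arena $P\in\A_v$ has as vertices the pairs $(h,x)\in\Gamma^*\times\Gamma^\omega$, read as a past and a future. The only edge leaving $(h,ax)$ has color $a$ and leads to $(ha,x)$. A ranking $\varphi$ of $P$ is \textbf{Borel} if, for all $h\in\Gamma^*$ and $a\in\Gamma$, the map $x\mapsto\varphi(h,ax)$ takes countably many values, each on a Borel set.
\end{definition}

The vertex $(h,x)$ is secure iff $x\in W$.

\begin{theorem}\label{thm:rank}
For every set $\Gamma$ and every $W\subseteq\Gamma^\omega$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $W$ is Eve-positional on $\A$.
\item Every arena of $\A$ has a ranking that is safe for $W$.
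\end{enumerate}
If $W$ is Borel, they are also equivalent to:
\begin{enumerate}[label=(\alph*),start=3]
\item $P$ has a Borel ranking that is safe for $W$.
\end{enumerate}
In particular, a Borel objective is positionally determined on all vertex-colored arenas iff $W$ and $\overline W$ both satisfy (c) with $\A=\A_v$.
\end{theorem}

\subsection{From positional strategies to rankings}

Ohlmann \cite{Ohl23} obtains well-orders from a game in which Adam offers a set and Eve picks an element. Implementing that game takes silent moves, which he gets from a neutral letter. We have no such letter, so we first show that silent moves of Adam do no harm.

A \emph{menu game} has a set $Q$ of \emph{menus}. Each menu has its own non-empty set of \emph{options}. Each option $o$ has a color $c(o)$ and a non-empty set $N(o)\subseteq Q$. At a menu, Eve picks an option $o$, the color $c(o)$ is output, and Adam silently picks the next menu in $N(o)$. The objective is $W$. If $\A=\A_v$, we require that the options of a menu share a color, called the color of the menu, and that the menus in each $N(o)$ share a color. A menu is \emph{winning} if Eve has a winning strategy from it.

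Lemma~\ref{lem:sep} and the first step of Lemma~\ref{lem:menu} have close counterparts, for ordinary edge-colored games, in \cite[Lemmas~4.3 and~4.4]{Sun26}.

\begin{lemma}\label{lem:sep}
Let $W$ be Eve-positional on $\A$. In a menu game, let $X\subseteq Q$ be such that $N(o)\cap X=\emptyset$ for every option $o$ of every menu in $X$. Then one can delete all options but one at each menu of $X$, so that all winning menus remain winning.
\end{lemma}

\begin{proof}
We simulate the menu game on an arena, by making Eve announce her moves in advance. A \emph{plan} $\tau$ is a strategy of Eve from some initial menu $r(\tau)$. It has a first option $o(\tau)$ and, for each $m\in N(o(\tau))$, a continuation $\tau/m$, which is a plan from $m$. Write $c(\tau)=c(o(\tau))$.

In the arena, Eve owns the menus of $X$. Adam owns a vertex $\tau$ for each plan with $r(\tau)\notin X$, and a vertex $\tau^+$ for each plan with $r(\tau)\in X$. Put $\langle\tau\rangle=r(\tau)$ if $r(\tau)\in X$, and $\langle\tau\rangle=\tau$ otherwise. For all plans $\tau$, all $m\in N(o(\tau))$ and all $m'\in N(o(\tau/m))$, the edges are
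\begin{align*}
&\tau\xrightarrow{\ c(\tau)\ }\langle\tau/m\rangle &&\text{if } r(\tau)\notin X,\\
&r(\tau)\xrightarrow{\ c(\tau)\ }\tau^+\xrightarrow{\ c(\tau/m)\ }\langle(\tau/m)/m'\rangle &&\text{if } r(\tau)\in X.
\end{align*}
The requirements on colors ensure that this arena is in $\A$.

If $\tau$ is a winning plan, then Eve wins from $\langle\tau\rangle$ as follows. She keeps a current plan $\theta$, initially $\tau$. At a menu of $X$ she moves to $\theta^+$. After each move of Adam, she replaces $\theta$ by $\theta/m$ or $(\theta/m)/m'$, for menus that witness the edge he took. The trace is that of a play of the menu game following $\tau$.

So one positional strategy $\sigma$ wins from $\langle\tau\rangle$ for all winning plans $\tau$. At $m\in X$ it moves to a vertex $\tau_m^+$. We keep only the option $o(\tau_m)$ at $m$.

From a winning menu, Eve now starts with a winning plan $\tau$ and follows her current plan. Whenever she is at some $m\in X$, she first replaces the current plan by $\tau_m$. This strategy uses no deleted option. By the assumption on $X$, two replacements never occur at consecutive steps. Hence each resulting play has the trace of a play from $\langle\tau\rangle$ that follows $\sigma$, and it is winning.
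\end{proof}

\begin{lemma}\label{lem:menu}
Let $W$ be Eve-positional on $\A$. In every menu game, there is a choice of one option $s(m)$ at each menu $m$ that wins from all winning menus.
\end{lemma}

\begin{proof}
For a menu game $M$ and $k\ge2$, let $M_k$ be the menu game on $Q\times\{1,\dots,k\}$ that is played like $M$, except that Adam also picks the next index, which must differ from the current one. If $m$ is winning in $M$, then every $(m,i)$ is winning in $M_k$.

Each set $Q\times\{i\}$ satisfies the assumption of Lemma~\ref{lem:sep}. Apply that lemma to these $k$ sets in turn. We obtain choices $s_1,\dots,s_k$ with the following property:
\begin{itemize}
\item[($*$)] A play of $M$ from a winning menu is winning if, for some indices with $i_n\ne i_{n+1}$ for all $n$, its $n$-th option is the one chosen by $s_{i_n}$.
\end{itemize}

First take $k=2$, and delete at each menu $m$ all options except $s_1(m)$ and $s_2(m)$. Call the resulting game $M'$. By ($*$), the winning menus of $M$ are winning in $M'$.

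Next apply the construction to $M'$ with $k=3$, which gives $s'_1,s'_2,s'_3$. A menu of $M'$ has at most two options, so some option $s(m)$ is chosen by at least two of the three. Along any play that follows $s$, there are two suitable indices at each step, so we can always pick one that differs from the previous index. By ($*$) for $M'$, the choice $s$ wins from all winning menus.
\end{proof}

\begin{lemma}\label{lem:ab}
If $W$ is Eve-positional on $\A$, then every $G\in\A$ has a safe ranking.
\end{lemma}

\begin{proof}
Take as menus the non-empty sets of pairwise compatible edges of $G$. The options of a menu are its edges, with their colors. After an edge with target $v$, Adam may pick any menu that contains an edge leaving $v$. A menu that contains an edge leaving a secure vertex is winning, since Eve can follow a path of $G$ from that vertex. Let $s$ be given by Lemma~\ref{lem:menu}.

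Enumerate each compatibility class $K$ of edges by transfinite recursion, with
\[
e_\alpha=s\bigl(K\setminus\{e_\beta\mid\beta<\alpha\}\bigr).
\]
For $e=e_\alpha$, put $|e|=\alpha$ and $m(e)=\{e'\in K\mid |e'|\ge|e|\}$. Then $s(m(e))=e$. Define
\[
\rho(v)=\sup\{|e|+1\mid e\text{ leaves }v\}.
\]
Suppose that $e$ leaves $u$, that $u$ is compatible with $v$, and that $\rho(u)\le\rho(v)$. Then $|e|<\rho(v)$, so some edge $e'$ leaving $v$ has $|e'|\ge|e|$. Thus $m(e)$ contains an edge leaving $v$.

Consequently, if the edges $f_0,f_1,\dots$ form a revised play from a secure vertex, then $m(f_0),f_0,m(f_1),f_1,\dots$ is a play of the menu game. It starts at a winning menu and follows $s$, so its trace is in $W$.
\end{proof}

\subsection{Borel rankings}

We need the following standard representation of Borel sets. We include the proof because $\Gamma^\omega$ need not be separable.

\begin{lemma}\label{lem:borel}
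For every Borel $B\subseteq\Gamma^\omega$, there are a closed set $F\subseteq\Gamma^\omega\times\N^\omega$ that projects onto $B$, and a map $f:B\to\N^\omega$ with Borel coordinates, such that $(x,f(x))\in F$ for all $x\in B$.
\end{lemma}

\begin{proof}
In a metrizable space, the Borel sets are generated from the closed sets by countable unions and intersections. For closed $B$, take $F=B\times\N^\omega$ and $f$ constant.

Let $(F_i,f_i)$ be given for sets $B_i$. For the union, take $F=\{(x,ig)\mid i\in\N,\ (x,g)\in F_i\}$ and $f(x)=i\,f_i(x)$, where $i$ is least with $x\in B_i$. For the intersection, identify $\N^\omega$ with $(\N^\omega)^\omega$. Take $F=\{(x,(g_i)_i)\mid(x,g_i)\in F_i\text{ for all }i\}$ and $f=(f_i)_i$.
\end{proof}

\begin{lemma}\label{lem:bc}
If $W$ is Borel and every arena of $\A$ has a safe ranking, then $P$ has a safe Borel ranking.
\end{lemma}

\begin{proof}
Take $F$ and $f$ for $W$, and view the elements of $F$ as words over $\Gamma\times\N$. Let $G\in\A_v$ have as vertices the non-empty finite prefixes of these words, with edges to their one-letter extensions. The color of a vertex is its last letter from $\Gamma$. Since $F$ is closed, the vertices of length one are secure. Let $\rho$ be a safe ranking of $G$.

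For $w\in W$, let $g(w,k)$ be the prefix of length $k+1$ of $(w,f(w))$. Put
\[
S(h,x)=\{g(h'x,|h'|)\mid h'\text{ is a suffix of }h\text{ and }h'x\in W\}.
\]
Let $\varphi(h,x)$ be the least value of $\rho$ on this finite set, or a new top element if the set is empty. Fix $h$ and the first letter of $x$. Then $S(h,x)$ is determined by which words $h'x$ are in $W$, and by finitely many coordinates of their images under $f$. So $\varphi$ is Borel.

The vertices in $S(h,ax)$ have color $a$, and each of them has an edge to a vertex in $S(ha,x)$. If $x\in W$, then $S(h,x)$ contains the secure vertex $g(x,0)$.

Let $(U_n,a_n,V_{n+1})_n$ be a revised play of $P$ from a secure vertex $V_0$. Choose a secure $v_0\in S(V_0)$. Given $v_n\in S(V_n)$, we have $\varphi(U_n)\le\varphi(V_n)\le\rho(v_n)$. So some $u_n\in S(U_n)$ has $\rho(u_n)\le\rho(v_n)$. It is compatible with $v_n$, because $U_n$ is compatible with $V_n$. Choose an edge $(u_n,a_n,v_{n+1})$ with $v_{n+1}\in S(V_{n+1})$. These edges form a revised play of $G$ from $v_0$, so $a_0a_1\cdots\in W$.
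\end{proof}

\subsection{From rankings to positional strategies}

An arena is a \emph{forest} if it is a disjoint union of rooted trees, with edges directed away from the roots. The next lemma passes from words to trees, and is the step from one player to two. It adapts the comparison games of the periodicity theorems of descriptive set theory \cite[Chapter~6]{Mos09}.

\begin{lemma}\label{lem:compare}
If $P$ has a safe Borel ranking $\varphi$, then every forest in $\A$ has a safe ranking.
\end{lemma}

\begin{proof}
Let $h(v)$ be the word read on the path from a root to $v$. For vertices $u$ and $v$, define a game $C(u,v)$. In each round, Spoiler adds one edge to a path that starts at $u$, and then Duplicator adds one edge to a path that starts at $v$. If $x$ and $y$ are the respective traces, Duplicator wins iff
\[
\varphi(h(u),x)\le\varphi(h(v),y).
\]
After the first round, the first letters of $x$ and $y$ are fixed, and this condition on $(x,y)$ is a countable union of products of Borel sets. By Theorem~\ref{thm:Martin}, every position after the first round is won by one of the players. Hence $C(u,v)$ is determined.

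There is no sequence $v_0,v_1,\dots$ such that Spoiler wins every $C(v_n,v_{n+1})$. Suppose otherwise, and fix winning strategies for him. Define paths $\pi_n$ from $v_n$ by letting $\pi_n$ be the path that the $n$-th strategy produces against $\pi_{n+1}$. The $k$-th edge of $\pi_n$ depends only on the first $k-1$ edges of $\pi_{n+1}$. So all the paths are defined simultaneously, by induction on $k$. If $x^n$ is the trace of $\pi_n$, then $\varphi(h(v_n),x^n)$ strictly decreases with $n$, which is impossible.

We can therefore define ordinals by well-founded recursion:
\[
\rho(u)=\sup\{\rho(v)+1\mid\text{Spoiler wins }C(u,v)\}.
\]
By determinacy, $\rho(u)\le\rho(v)$ implies that Duplicator wins $C(u,v)$.

To see that $\rho$ is safe, consider a revised play with edges $e_n=(u_n,a_n,v_{n+1})$, from a secure vertex $v_0$. Fix a winning strategy of Duplicator in each $C(u_n,v_n)$. Define paths $\pi_n$ from $v_n$ by letting $\pi_n$ be the answer of the $n$-th strategy to the path $e_n\pi_{n+1}$. Because $e_n$ is known in advance, the $k$-th edge of $\pi_n$ again depends only on the first $k-1$ edges of $\pi_{n+1}$. So these paths are well defined.

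Let $y^n$ be the trace of $\pi_n$, and consider the following vertices of $P$:
\[
U_n=(h(u_n),\,a_ny^{n+1}),\qquad V_n=(h(v_n),\,y^n).
\]
Duplicator wins, so $\varphi(U_n)\le\varphi(V_n)$. The vertices $U_n$ and $V_n$ are compatible because $u_n$ and $v_n$ are. Since $h(v_{n+1})=h(u_n)a_n$, the triple $(U_n,a_n,V_{n+1})$ is an edge of $P$. Finally $y^0\in W$, since $v_0$ is secure. We have built a revised play of $P$ from a secure vertex, so $a_0a_1\cdots\in W$.
\end{proof}

The last step is the classical choice of minimal occurrences in a strategy forest, as in \cite{GW06}.

\begin{lemma}\label{lem:fold}
If every forest in $\A$ has a safe ranking, then $W$ is Eve-positional on $\A$.
\end{lemma}

\begin{proof}
Let $A\in\A$. For each vertex from which Eve wins, fix a winning strategy, and take the tree of the finite paths from that vertex that follow it. These trees form a forest in $\A$ whose roots are secure. Let $\rho$ be a safe ranking of it.

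An \emph{occurrence} of a vertex $v$ of $A$ is a node of the forest that ends in $v$. Any two occurrences of $v$ are compatible. If $v$ has an occurrence, choose one of least rank, $t(v)$. If Eve owns $v$, let her play at $v$ the unique move made at $t(v)$.

Consider a play $(v_n,a_n,v_{n+1})_n$ that follows this positional strategy from a winning vertex. By induction, $t(v_n)$ is defined and has an edge of color $a_n$ to an occurrence $t_{n+1}$ of $v_{n+1}$. Let $t_0$ be the root for $v_0$. Since $\rho(t(v_n))\le\rho(t_n)$ for all $n$, the edges $(t(v_n),a_n,t_{n+1})$ form a revised play from $t_0$. So the trace is in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Lemmas~\ref{lem:ab} and~\ref{lem:fold} give (a)$\Leftrightarrow$(b). For Borel $W$, Lemma~\ref{lem:bc} gives (b)$\Rightarrow$(c), and Lemmas~\ref{lem:compare} and~\ref{lem:fold} give (c)$\Rightarrow$(a). The last sentence follows from Theorem~\ref{thm:Martin}.
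\end{proof}

\begin{remark}\label{rem:words}
For a ranking $\varphi$ of $P$ that ignores the past, and for $\A=\A_v$, safety reads as follows:
\begin{quote}
if $y^0\in W$ and, for all $n$, the word $y^n$ starts with $a_n$ and $\varphi(a_ny^{n+1})\le\varphi(y^n)$, then $a_0a_1\cdots\in W$.
\end{quote}
For countable $\Gamma$, such rankings suffice in (c). Indeed, if $\varphi$ is safe and Borel, then $x\mapsto\min_h\varphi(h,x)$ is Borel. Any revised play for it becomes a revised play for $\varphi$ when each revision is given a past that attains the minimum.
\end{remark}

\section{Additional remarks}\label{sec:remarks}

\textbf{Infinite alphabet: }We return to Example~\ref{ex:copy}.

\begin{proposition}\label{prop:fail}
Positional determinacy on vertex-colored one-player arenas implies positional determinacy on $\A_v$ for all objectives over $\Gamma$ if and only if $\Gamma$ is finite. For infinite $\Gamma$, the implication already fails for a prefix-independent Borel objective and an arena of out-degree two.
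\end{proposition}

\begin{proof}
The finite case is Theorem~\ref{thm:rec}. If $\Gamma$ is infinite, we may assume $\Gamma\supseteq\N$. The objective $\Wc$ is prefix-independent, and it is a countable union of closed sets. By Example~\ref{ex:copy}, it is not Eve-positional on $\A_v$. Now consider a vertex $v$ of a vertex-colored one-player arena.

Suppose that Eve owns the arena and wins from $v$. A winning play has a suffix $\pi$ with strictly increasing colors, so $\pi$ repeats no vertex. Take a shortest path from $v$ to a vertex of $\pi$, and continue along $\pi$. This play is winning and repeats no vertex, so a positional strategy produces it.

Suppose that Adam owns the arena and wins from $v$. If a cycle is reachable from $v$, some positional strategy produces an ultimately periodic trace, which is not in $\Wc$. Otherwise no play from $v$ repeats a vertex, so his winning play comes from a positional strategy.
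\end{proof}

The same objective shows that the ranking in Theorem~\ref{thm:rank}(c) has to be Borel. Call two words equivalent if they have a common suffix. Well-order the classes contained in $\Wc$, and choose a strictly increasing word $r_C$ in each class $C$. Rank $y\in C$ lexicographically by $(C,k)$, where $k$ is least such that $y_ky_{k+1}\cdots$ is a suffix of $r_C$. Put all other words on top. Along a revised play from a word of $\Wc$, the class stabilizes and then $k$ falls to $0$. From then on no revision changes the word, because a suffix of $r_C$ is determined by its first letter. So this ranking is safe, although $\Wc$ is not Eve-positional.

\medskip\noindent
\textbf{Unions: }Kopczy\'nski \cite{Kop08} conjectured that prefix-independent Eve-positional objectives are closed under finite and countable unions. Theorem~\ref{thm:rank} proves this for Borel objectives.

\begin{corollary}\label{cor:union}
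Let $\Gamma$ be any set, and let $\A$ be $\A_v$ or $\A_e$. If $W_0,W_1,\ldots\subseteq\Gamma^\omega$ are Borel, prefix-independent and Eve-positional on $\A$, then so is their union $W$.
\end{corollary}

\begin{proof}
Let $\varphi_i$ be a safe Borel ranking of $P$ for $W_i$. For $x\in W$, let $i$ be least with $x\in W_i$, and rank $(h,x)$ by $(i,\varphi_i(h,x))$ in lexicographic order. Put the other vertices on top. This ranking is Borel.

Consider a revised play from a secure vertex. Revisions do not increase the index $i$, and edges preserve it by prefix-independence. So it stabilizes at some value $i$. From then on, the play is a revised play for $\varphi_i$, from a vertex that is secure for $W_i$. Hence its trace is in $W_i$. Theorem~\ref{thm:rank} concludes.
\end{proof}

\noindent
\textbf{Topological complexity: }A min-parity condition on pairs, or on longer tuples, is a continuous preimage of the objective of Theorem~\ref{thm:GW}. It therefore lies at a fixed finite level of the Borel hierarchy. The next result shows that such conditions cannot describe the positionally determined objectives on non-recurrent words.

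\begin{proposition}\label{prop:high}
Over a countably infinite $\Gamma$, every Borel set $X\subseteq\{0,1\}^\omega$ is a continuous preimage of a prefix-independent Borel objective that is positionally determined on $\A_v$.
\end{proposition}

\begin{proof}
Let $\Gamma=\{0,1\}^*$. A \emph{break} of $y\in\Gamma^\omega$ is an index $i$ such that $y_{i+1}$ is not a one-bit extension of $y_i$. If $y$ has finitely many breaks, its letters are eventually the successive prefixes of a sequence $\beta(y)\in\{0,1\}^\omega$. Let $W_X$ be the set of words with finitely many breaks and with $\beta(y)\in X$. It is Borel and prefix-independent. The set $X$ is its preimage under the continuous map that sends a sequence to the list of its prefixes.

Take $F$ and $f$ for $X$ from Lemma~\ref{lem:borel}. For $y\in W_X$, let $k(y)$ be $0$ if $y$ has no break, and one more than its last break otherwise. Rank $y$ first by $k(y)$. If $k(y)=0$, rank it next by $|y_0|$, and then lexicographically by the first $|y_0|$ coordinates of $f(\beta(y))$. Put the words outside $W_X$ on top. This ranking is Borel.

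Let $a_n$ and $y^n$ be as in Remark~\ref{rem:words}, and put $a=a_0a_1\cdots$. All the $y^n$ are in $W_X$, and $k(y^{n+1})\le\max(k(y^n)-1,0)$. So for large $n$, neither $y^n$ nor $a_ny^{n+1}$ has a break. Thus $a$ has finitely many breaks, and $x^n=\beta(y^n)$ converges to $\beta(a)$. Moreover, for large $n$, the sequence $f(x^{n+1})$ is lexicographically at most $f(x^n)$ on the first $|a_n|$ coordinates. Since $|a_n|\to\infty$, the prefix of $f(x^n)$ of any fixed length is eventually non-increasing, hence eventually constant. So $f(x^n)$ converges. As $F$ is closed, $\beta(a)\in X$. The ranking is safe, and $W_X$ is Eve-positional on $\A_v$.

The complement of $W_X$ is the union of $W_{\overline X}$ and the set $B$ of words with infinitely many breaks. Rank the words of $B$ by their first break, and put the others on top. Along a revised play from a word of $B$, the rank decreases at each step $n$ that is not a break of $a$. So $a\in B$, and $B$ is Eve-positional on $\A_v$. Corollary~\ref{cor:union} and Theorem~\ref{thm:Martin} finish the proof.
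\end{proof}

\noindent
\textbf{Neutral letters: }For prefix-independent $W$, let $W^\#$ be the set of words over $\Gamma\sqcup\{\#\}$ that become finite, or become words of $W$, when $\#$ is erased. The Neutral Letter Conjecture \cite{Ohl23,COSW26} asserts that this operation preserves positionality. Say that a graph, possibly with sinks, \emph{satisfies} $W$ if all its infinite paths have their traces in $W$.

We use Ohlmann's theorem \cite{Ohl23}, in the form given in \cite[Section~2]{COSW26}. It says that $W^\#$ is Eve-positional on $\A_e$ provided that, for every cardinal $\kappa$, there is a well-ordered graph $U$ with three properties:
\begin{itemize}
\item $U$ satisfies $W$;
\item $\alpha'\ge\alpha\xrightarrow{a}\beta\ge\beta'$ implies $\alpha'\xrightarrow{a}\beta'$;
\item every graph of size below $\kappa$ that satisfies $W$ has a color-preserving homomorphism to $U$.
\end{itemize}

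\begin{corollary}\label{cor:neutral}
If $W$ is prefix-independent and Eve-positional on $\A_e$, then so is $W^\#$.
\end{corollary}

\begin{proof}
If $W=\emptyset$, let $U$ be a large enough ordinal, with edges of all colors from $\alpha$ to $\beta$ whenever $\alpha>\beta$.

Otherwise, take the disjoint union of all graphs of size below $\kappa$ that satisfy $W$, up to isomorphism. Attach to each sink an infinite path that spells a word of $W$. In the resulting arena $G$, all vertices are secure. Let $\rho$ be a safe ranking of $G$, given by Theorem~\ref{thm:rank}.

Define $U$ on the range of $\rho$, with $\alpha\xrightarrow{a}\beta$ iff $G$ has an edge $(u,a,v)$ with $\rho(u)\le\alpha$ and $\beta\le\rho(v)$. The second property is clear, and $\rho$ provides the homomorphisms. Along an infinite path of $U$, the witnessing edges form a revised play of $G$. So $U$ satisfies $W$.
\end{proof}

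\section{Related works and future directions}\label{sec:rel}

The closest earlier work is \cite{BL26}. Besides Theorem~\ref{thm:BL}, it shows for any $\Gamma$ that prefix-independent objectives that are positionally determined on hub-cycle arenas assign priorities to the finite words starting at a given color. It also observes that finitely many priorities on pairs cannot suffice over $\N$. Theorem~\ref{thm:rec}(e) gives the exact condition on pairs. Our mixing property follows the one used there and in \cite{CN06}. Gr\"adel and Walukiewicz \cite{GW06} classified the positionally determined Muller conditions over countably many vertex colors.

Conditions (P1)--(P3) are modelled on the characterization for colored edges by Casares and Ohlmann \cite[Section~7]{CO26}. In that setting the residuals and priorities are finite in number, and the lift holds over any set of colors. Newman and Plummer \cite{NP26} characterize the $\omega$-regular objectives that are Eve-positional with colored vertices. Theorem~\ref{thm:rec} assumes no regularity.

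The equivalence of (a) and (b) in Theorem~\ref{thm:rank} is a form of Ohlmann's characterization by monotone graphs \cite{Ohl23}, without his assumption of a neutral letter. Sun \cite{Sun26} also avoids that assumption, by working with blocks of at least two letters. Sun's proof fixes choices at separated vertices and then reduces to two choices per vertex. We apply these two steps to menu games, and complete them by a majority vote. Lemma~\ref{lem:compare} and the ranking in Proposition~\ref{prop:high} borrow from the theory of scales \cite{Mos09}.

Closure under countable unions was known for $\boldsymbol\Sigma^0_2$ objectives with a neutral letter \cite{OS26}, and most recently for $\boldsymbol\Pi^0_3$ objectives over any alphabet \cite{Sun26}. Corollary~\ref{cor:union} covers all Borel levels. It concerns positionality on all arenas; the analogue for finite arenas is false \cite{Koz24}. Eve-positional objectives that are complete for $\boldsymbol\Pi^0_3$ and for $\boldsymbol\Sigma^0_4$ are known with colored edges \cite{COV24,Sun26}. Proposition~\ref{prop:high} exceeds every level, for both players at once, but with colored vertices.

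Two questions remain \emph{open}. Does Corollary~\ref{cor:union} hold for objectives that are not Borel? Is there an analogue of Theorem~\ref{thm:rank}(c) for finite memory?

\section{Conclusion}\label{sec:conc}

\textbf{Further remarks: }Theorem~\ref{thm:rec} and the equivalence of (a) and (b) in Theorem~\ref{thm:rank} make no assumption on $\Gamma$ or $W$. The criterion on words, Theorem~\ref{thm:rank}(c), is proved for Borel objectives only. For other objectives we have only criterion (b), which quantifies over all arenas.

\textbf{Discussion: }What the lift of \cite{BL26} needs from the finiteness of $\Gamma$ is that some color recurs in each play. On recurrent words, one-player arenas force a parity condition. On the other words, positionally determined objectives can have any Borel complexity, and positional determinacy on one-player arenas no longer suffices. A one-player test still characterizes positionality there, provided that it is applied to a Borel ranking of the words.

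\end{document}
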